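\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ca}{\mathcal}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Limits of manifolds with boundary]{Limits of manifolds with boundary\\ under Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaguchi and Zhang described the tangent cones of limits of manifolds with boundary, assuming lower bounds for the second fundamental forms and for the sectional curvatures of both the manifolds and their boundaries. We show that a non-collapsed limit is still infinitesimally Alexandrov if the boundaries have only a lower Ricci bound, and that the description of its single singular points and cusps needs no sectional bound at all. The first result fails for scalar curvature, and the second fails under collapse. We also improve the dimension estimates for these points to rectifiability and uniform measure bounds, and solve the two problems posed by Yamaguchi and Zhang.
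\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The convergence theory of manifolds with non-convex boundary rests largely on a construction of Wong \cite{W}, who attached a warped cylinder to the boundary without losing the lower curvature bound. With this tool, Yamaguchi and Zhang treated sequences whose inradii tend to zero in \cite{YZ0}, and the remaining, much more singular, case in \cite{YZ1,YZ2}. These three papers assume sectional curvature bounds. Under Ricci bounds, Huang and Yamaguchi \cite{HY} have described the limits when the inradii tend to zero. Here we study the case where they do not.

Let $M_i$ be compact connected $n$-dimensional Riemannian manifolds with boundary such that
\begin{equation}\label{eq:ass}
\begin{gathered}
\Ric_{M_i}\ge (n-1)\kappa,\qquad \Ric_{\pa M_i}\ge (n-2)\nu,\\
\Pi_{\pa M_i}\ge-\lambda,\qquad \operatorname{diam}M_i\le d,
\end{gathered}
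\end{equation}
where $\Pi$ is the second fundamental form and $\lambda\ge0$. We always assume one of the following two conditions.
\begin{itemize}
\item[(V)] $\vol M_i\ge v>0$.
\item[(S)] $K_{M_i}\ge\kappa$, $K_{\pa M_i}\ge\nu$, and the inradii have a positive lower bound.
\end{itemize}
Condition (S), which allows collapse, is the setting of \cite{YZ1}.

Along a subsequence, $(M_i,\pa M_i)$ converges to a pair $(N,N_0)$, the boundaries with their intrinsic metrics converge to a space $C_0$, and the inclusions converge to a surjective map $\eta_0:C_0\to N_0$. Put $m=\dim_HN$, so that $m=n$ under (V). We exclude the trivial case $m=1$.

\medskip\noindent
{\bf Infinitesimal Alexandrov structure.}
As in \cite{YZ1}, $N$ is called \emph{infinitesimally Alexandrov} if at each point $x$ it has a unique tangent cone, and this is the Euclidean cone over an Alexandrov space $\Sigma_x(N)$ of curvature $\ge1$. The subset $N_0$ is \emph{infinitesimally sub-Alexandrov} if at each of its points it converges at the same time to the cone over a subset $\Sigma_x(N_0)$ whose length metric has curvature $\ge 1$. In both cases the \emph{rank} is the oscillation of $\dim\Sigma_x$.

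\begin{thm}\label{thm:alex}
Assume \eqref{eq:ass}, {\rm(V)} and $K_{M_i}\ge\kappa$. Then
\begin{enumerate}
\item $N$ is infinitesimally Alexandrov, of rank at most one;
\item $N_0$ is infinitesimally sub-Alexandrov, of rank zero.
\end{enumerate}
\end{thm}

Thus in the non-collapsed case of \cite[Theorem 1.1]{YZ1}, the sectional curvature of the boundary can be replaced by its Ricci curvature. For $n\ge4$ this is a strictly weaker hypothesis, and $C_0$ need not be an Alexandrov space (Example \ref{ex:weaker}). One cannot go further to scalar curvature (Example \ref{ex:scalar}).

\medskip\noindent
{\bf Boundary singular points.}
Each point of $N_0$ has one or two preimages under $\eta_0$ (Lemma \ref{lem:double}), and is called \emph{single} or \emph{double} accordingly. Let $\ca S^1$ be the set of single points that are limits of double points. Let $\ca C$ be the set of \emph{cusps}, that is, of the other single points at which some blow-up of $\eta_0$ is not injective. Under (S) these are the sets defined in \cite{YZ1}. We put
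\[
\ca E:=\ca S^1\cup\ca C .
\]
Write $\RCD^k(K)$ for the class of spaces that satisfy the $\RCD(K,k)$ condition with the Hausdorff measure $\ca H^k$.

\begin{thm}\label{thm:sing}
Assume \eqref{eq:ass} and either {\rm(V)} or {\rm(S)}. Let $x\in N_0$, and let $(T,T_0)$ be any tangent cone of $(N,N_0)$ at $x$.
\begin{enumerate}
\item $T$ is a Euclidean cone in $\RCD^k(0)$, where $k\in\{m-1,m\}$ depends only on $x$. With its length metric, $T_0$ is a Euclidean cone in $\RCD^{m-1}(0)$.
\item If $x=\eta_0(p)\in\ca E$, then $T=T_0=Q/f$, where $Q$ is a tangent cone of $C_0$ at $p$ and $f\ne\id$ is an isometric involution of $Q$ fixing the vertex.
\item $\ca E$ is closed. In {\rm(2)}, all limit points of the rescaled sets $\ca E$ lie in the image of the fixed point set of $f$.
\end{enumerate}
\end{thm}

Under (S), this is due to Yamaguchi and Zhang \cite[Theorems 1.1--1.3 and Section 8]{YZ1}. The new case is (V), where only Ricci curvatures are bounded. In that case the volume bound cannot be replaced by a bound on the inradii (Example \ref{ex:horn}).

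\medskip\noindent
{\bf Hausdorff measures.}
Under (S), the image of the fixed point set in Theorem \ref{thm:sing} is the cone over a subset $\ca F_x\subset\Sigma_x(N)$. We set $\dim\emptyset=-1$.

\begin{thm}\label{thm:measure}
Assume \eqref{eq:ass} and either {\rm(V)} or {\rm(S)}. There is a constant $c$, depending only on $n,\kappa,\nu,\lambda,d$, and under {\rm(V)} also on $v$, such that the following hold.
\begin{enumerate}
\item $\ca E$ is $(m-2)$-rectifiable, and $\ca H^{m-2}(\ca E)\le c$.
\item Under {\rm(S)}, for $-1\le k\le m-3$ the set $\{x\in\ca E\mid\dim\ca F_x\le k\}$ is $(k+1)$-rectifiable, and its $\ca H^{k+1}$-measure is at most $c$.
\item Outside a set of Hausdorff dimension at most $m-3$, each point of $\ca E$ has the half-space $\R^{m-1}_+$ as a tangent cone of $N$.
\end{enumerate}
\end{thm}

Under (S), the dimensions of these sets were estimated in \cite[Theorem 1.4]{YZ1}. Note that our measure bounds need no volume assumption in that case. The last result solves Problems 9.3 and 5.11 of \cite{YZ1}. Here $\pa N_0$ is the set of $x\in N_0$ for which $\Sigma_x(N_0)$, with its length metric, has nonempty boundary.

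\begin{thm}\label{thm:prob}
Assume \eqref{eq:ass} and {\rm(S)}. Then
\begin{enumerate}
\item $\pa N_0$ is closed;
\item every shortest path of $N$, or of the length metric of $N_0$, that starts on $N_0$ has a unique initial direction.
\end{enumerate}
\end{thm}

\begin{rem}
Two questions are not settled here. One is whether Theorem \ref{thm:alex} persists under collapse. The other is whether $N$ is infinitesimally Alexandrov, of some rank, when $K_{M_i}\ge\kappa$ and nothing is assumed about the intrinsic curvature of $\pa M_i$.
\end{rem}

\noindent
{\bf Basic strategy.}
As in \cite{YZ1}, we work in the limit $Y$ of Wong's extensions. We classify the blow-ups of $Y$ along moving base points, and show that their type at one small scale determines their type at larger scales. This takes the place of the almost parallel domains of \cite{YZ1}.

For Theorem \ref{thm:alex}, the difficulty is that the cylinder has no lower sectional curvature bound. However, its negative curvature is controlled by the mean curvature of $\pa M_i$, which appears as a concentration of scalar curvature along the seam. We estimate it by the integral bound for scalar curvature from the recent preprints \cite{Sc1,Sc2}, which are used for no other theorem. The outcome is a Toponogov inequality whose errors are summable over dyadic scales.

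\medskip
Section \ref{sec:prelim} collects the background, and Section \ref{sec:blow} classifies the blow-ups. Theorems \ref{thm:sing}, \ref{thm:alex}, \ref{thm:measure} and \ref{thm:prob} are proved in Sections \ref{sec:sing}, \ref{sec:alex}, \ref{sec:measure} and \ref{sec:prob} respectively.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notations and conventions.}
Distances are written $|x,y|$, balls $B(x,r)$ are closed, and geodesics are minimizing. The space $Y/r$ is $Y$ with distances divided by $r$. The letter $c$ denotes constants as in Theorem \ref{thm:measure}, which may change from line to line.

\subsection{Non-collapsed spaces}
We use the following facts about a space $Z\in\RCD^k(K)$.

\begin{itemize}
\item[(R1)] These classes contain the complete $k$-manifolds with a lower Ricci bound and the $k$-dimensional Alexandrov spaces \cite{Pt2}. They are closed under pointed limits with a lower volume bound, and $\ca H^k$ then converges weakly. The Bishop and Bishop--Gromov inequalities hold, tangent cones are Euclidean cones, and the set $S^j(Z)$ of points at which no tangent cone splits off $\R^{j+1}$ has dimension at most $j$ \cite{CC,DG}.
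\item[(R2)] Geodesics do not branch \cite{De}. If $K=0$, every line splits off isometrically \cite{Gi}.
\item[(R3)] Let $A\subset B(z,r)$ be compact, $|K|r^2\le1$ and $0<s\le1$. Let $A_s$ be the set of points $\gamma(s)$, where $\gamma:[0,1]\to Z$ is a geodesic from $z$ to a point of $A$. Then
\[
\ca H^k(A_s)\ge(1-c|K|r^2)s^k\,\ca H^k(A).
\]
Moreover, given a null set, for almost every $b$ the geodesic from $z$ to $b$ is unique and avoids that set at all rational $s\in(0,1]$.
\item[(R4)] A closed convex subset of positive measure with null frontier belongs to $\RCD^k(K)$ \cite{AGS}. If $f\neq\id$ is an isometric involution of $Z$, then its fixed point set is null, and $Z/f\in\RCD^k(K)$ \cite{So,GKMS}.
\end{itemize}

\subsection{The extension and its limit}
Fix a smooth non-increasing function $\phi:[0,\infty)\to[1/2,1]$ with $\phi(0)=1$ and $\phi'(0)=-\lambda$, constant on $[1,\infty)$. Following \cite{W}, let $\tilde M$ be obtained from $M=M_i$ by attaching $\pa M\times[0,\infty)$ with the metric $\phi(t)^2g_{\pa M}+dt^2$. The cylinder has Ricci curvature $\ge-c$, and under (S) it has sectional curvature $\ge -c$. The second fundamental form jumps across the seam by
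\[
L:=\Pi_{\pa M}+\lambda g_{\pa M}\ge0 .
\]

It is well known that such a seam can be smoothed \cite{Ko,Sch}. We recall the computation, since we need its pointwise form. Near the seam the metric is $dt^2+g_t$, where $t$ is the signed distance. Convolve $g_t$ in $t$ with a standard mollifier $\rho_\delta$, which is positive exactly on $(-\delta,\delta)$, and patch with a fixed cutoff. As $\delta\to0$ with $M$ fixed, the resulting smooth metrics $g^\delta$ converge uniformly, and outside the strip $|t|\le\delta$ the curvature changes by $o(1)$.

\begin{lem}\label{lem:smooth}
Let $R^\pm$ be the one-sided curvature tensors along the seam, and let $s=\int_{-\infty}^t\rho_\delta$. In the strip, the curvature tensor of $g^\delta$ is
\[
(1-s)R^-+sR^++s(1-s)L\wedge L+\bigl(\rho_\delta L-s(1-s)L^2\bigr)\wedge dt^2+o(1).
\]
The two terms involving $L$ have sectional curvature $\ge-o(1)$.
\end{lem}

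Here $L\wedge L$ is the tensor of the Gauss equation, and $D\wedge dt^2$ has only the components $R(u,\pa_t,\pa_t,w)=D(u,w)$.

\begin{proof}
Put $A=\frac12\pa_tg_t$. The tangential components of the curvature are $R^{g_t}-A\wedge A$, the mixed ones are linear in $A$ by the Codazzi equation, and the normal ones are $-\pa_tA+A^2$. After convolution, up to $o(1)$,
\[
A=(1-s)A^-+sA^+,\qquad \pa_tA=(1-s)\pa_tA^-+s\,\pa_tA^+-\rho_\delta L,
\]
where $A^--A^+=L$. Expanding the quadratic terms gives the formula. The last claim holds because $L\ge0$, and $\rho_\delta\ge|L|$ except where $s(1-s)=o(1)$.
\end{proof}

Hence $\tilde M_i$ subconverges to a limit $Y$ of smooth manifolds with $\Ric\ge-c$. This limit is non-collapsed under (V), and is an Alexandrov space under (S). In both cases $Y\in\RCD^m(-c)$. Let $X\supset X_0$ be the limits of $M_i\supset\pa M_i$ in $Y$.

The cylinders converge to the warped product $C=C_0\times[0,\infty)$, and their inclusions converge to a $1$-Lipschitz map $\eta:C\to Y$ extending $\eta_0$. A path in $\tilde M_i$ between points of the cylinder either stays in it or meets $M_i$. Therefore
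\begin{equation}\label{eq:eta}
|\eta(a),\eta(b)|\ge\min\{|a,b|_C,\ t(a)+t(b)\}.
\end{equation}
Thus $\eta$ maps $\{t>0\}$ bijectively and locally isometrically onto $Y\setminus X$, and $t$ becomes the function $|\cdot,X|$, which we also call $t$. The same inequality in $\tilde M_i$, with a packing argument at the level $t=1$, bounds the number and the diameters of the components of $\pa M_i$ \cite{W}. So $C_0$ is compact. Its components belong to $\RCD^{m-1}(-c)$; under (V), they do not collapse because the balls in the cylinders do not.

Projecting a path of length $\ell$ with endpoints in $M_i$ back into $M_i$ multiplies its length by at most $1/\phi(\ell)$. Hence $(N,N_0)$ is identified with $(X,X_0)$, and
\begin{equation}\label{eq:NX}
|x,y|_Y\le|x,y|_N\le|x,y|_Y+c|x,y|_Y^2 .
\end{equation}
Along a unit speed geodesic of the open cylinder we have $t''\ge\phi'/\phi$. Since $t\ge0$ everywhere, there is a constant $\Lambda\ge1$ such that
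\begin{equation}\label{eq:t}
t''\ge-\Lambda\quad\text{along every unit speed geodesic of $Y$.}
\end{equation}

\section{Basic structure of blow-up limits}\label{sec:blow}

A \emph{blow-up} is a pointed limit
\[
(Y/r_j,X,x_j)\to(Z,W,o),\qquad x_j\in X_0,\quad r_j\to0 .
\]
It is \emph{centered in} $A$ if all $x_j$ lie in $A$, and \emph{tangent at} $x$ if all $x_j=x$. By \eqref{eq:NX}, $W$ is also the limit of $N/r_j$.

After passing to a subsequence, the part of $C_0/r_j$ lying over bounded sets converges to a disjoint union $Q$ of spaces in $\RCD^{m-1}(0)$. Its components are at infinite mutual distance, and correspond to those of $Z\setminus W$. We keep the letters $\eta:Q\times[0,\infty)\to Z$, $\eta_0$ and $t$ for the limit maps. The cylinder is now a metric product, \eqref{eq:eta} still holds, and $Z\in\RCD^m(0)$.

The map $\eta_0$ is proper, since $\eta(\cdot,1)$ is a homeomorphism onto the closed set $\{t=1\}$. Its image is the limit of $X_0$ and the frontier of $W$, and is $\ca H^m$-null. Along a geodesic of $Z$, the function $t$ is affine wherever it is positive. Hence $t$ is convex, and $W$ contains all geodesics between its points. By a diagonal argument, tangent cones of $Z$ at points of $\eta_0(Q)$ are again blow-ups.

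\begin{lem}\label{lem:double}
In $Y$ and in every blow-up, a point has at most two lifts under $\eta_0$. Every tangent cone at a double point is a product $Q^1\times\R$, in which $W=Q^1\times\{0\}$. Its two half-spaces are the cylinders over tangent cones at the two lifts.
\end{lem}

\begin{proof}
By \eqref{eq:eta}, the perpendiculars $\eta(p_1,\cdot)$ and $\eta(p_2,\cdot)$ at distinct lifts of a point form a geodesic near that point. Three lifts would thus contradict (R2).

In a tangent cone at a double point, the lifts lie in different components $Q^1,Q^2$, and the perpendiculars form a line. Let $b$ be the coordinate of the resulting splitting. For $q\in Q^1$, $s>0$ and large $R$, \eqref{eq:eta} gives
\[
|\eta(q,s),\eta(p_1,R)|^2=|q,p_1|^2+(R-s)^2 .
\]
Hence $b=t$ on $\eta(Q^1\times(0,\infty))$. This set is then open and closed in the connected set $\{b>0\}$, so the two coincide. The same applies to $Q^2$ and $\{b<0\}$.
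\end{proof}

Since $b$ is affine on lines, the lemma has the following consequence.
\begin{itemize}
\item[$(*)$] If a geodesic of $Z$ has a double point in its interior, then the one-sided derivatives of $t$ there have the same absolute value.
\end{itemize}

Borrowing terms from \cite{YZ2}, we call a blow-up \emph{thin} if $W=\eta_0(Q)$ and \emph{thick} otherwise. It is thick exactly when $\ca H^m(W)>0$. Part (2) of the next result is the counterpart for blow-ups of the description of inradius collapse in \cite{YZ0,HY}.

\begin{prop}\label{prop:model}
\begin{enumerate}
\item In a thick blow-up, $\eta_0$ is injective.
\item In a thin blow-up, $Q$ has an isometric involution $f$, possibly the identity, such that $\eta$ induces isometries
\[
Z=(Q\times\R)/(f,-\id),\qquad W=Q/f .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (R3), $\ca H^m(W\cap B(y,r))/r^m$ is non-increasing in $r$ for $y\in W$. So $W$ has positive density at each of its points. At a double point the density would vanish by Lemma \ref{lem:double}.

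(2) Let $f$ interchange the two lifts of each double point and fix all other points. Since $W$ is null and $t$ is convex, (R3) shows that the following \emph{good pairs} are dense in $Z\times Z$: pairs of points outside $W$ joined by a geodesic that meets $W$ at most once. If such a geodesic meets $W$ at $y$, then its two halves lift to paths ending at different lifts of $y$. Otherwise it would lift to a shortest path of $Q\times[0,\infty)$ on which $t$ is not affine.

Let $p'=f(p)\ne p$, let $10\e<|p,p'|$, and let $|q,p|<\e$. Take good pairs whose lifts tend to $(q,0)$ and $(p',\e)$. Their geodesics are shorter than $3\e$, so they must meet $W$. In the limit we get a geodesic from $\eta_0(q)$ to $\eta(p',\e)$ which lies in $W$ up to a point $y$, after which $t$ grows linearly. The point $y$ has lifts $u,u'$ with $|u,q|\le|\eta_0(q),y|\le3\e$ and $|u',p'|\le3\e$, so it is double. By $(*)$, it is the initial point. Hence $u=q$ and $|f(q),p'|\le3\e$. Thus $D=\{f\ne\id\}$ is open, and $f$ is continuous on $D$.

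It follows that $\eta_0$ is injective near $p$. So the geodesic of a good pair whose lifts are close to $(p,0)$ cannot meet $W$. Therefore $\eta_0$ preserves distances near $p$, and likewise near $p'$. This shows that $f$ is a local isometry on $D$. At points outside $D$ it is continuous, because $\eta_0$ is proper.

Now let $\gamma$ be a geodesic from $q$ to $q'$ in $Q$. If $\gamma\subset D$, then $f\circ\gamma$ has the same length. Otherwise, apply $f$ only to the parts of $\gamma$ before its first and after its last fixed point. In both cases $|f(q),f(q')|\le|q,q'|$, so the involution $f$ is an isometry. Finally, $\eta$ induces a $1$-Lipschitz bijection $(Q\times\R)/(f,-\id)\to Z$. The geodesics of good pairs lift to $Q\times\R$, so this bijection is an isometry.
\end{proof}

\begin{lem}\label{lem:cone}
Suppose that a thick blow-up $Z$ is a cone with vertex $o=\eta_0(p)$, and that $\ca H^m(W\cap B(o,r))/r^m$ is constant. Then $W$ is a subcone, $Q$ is connected, and $|o,\eta_0(q)|=|p,q|$ for all $q\in Q$.

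In every thick blow-up, $\eta_0$ and its inverse preserve lengths.
\end{lem}

\begin{proof}
For $s<1$, convexity gives $sW\subset W$, and the hypothesis shows that $W\setminus sW$ is null. This set is open in $W$, which has positive density everywhere, so it is empty. Thus $W$ is a subcone and $t$ is homogeneous. For $s>0$, the segment from $o$ to $\eta(q,s)$ therefore lifts to the cylinder, and the lift starts at $(p,0)$. Letting $s\to0$ proves the first assertion.

That assertion applies to all tangent cones of a thick blow-up at points of $\eta_0(Q)$, by the monotonicity of the volume ratio. Hence $|\eta_0(q),\eta_0(q')|/|q,q'|\to1$ as $q'\to q$, for every $q$. Since $\eta_0$ is a homeomorphism onto its image, the second assertion follows.
\end{proof}

The next lemma uses volume convergence to exclude small involutions, in the spirit of \cite{CC}.

\begin{lem}\label{lem:gap}
There is $\delta_0\in(0,1/2)$, depending on $C_0$, such that every thin blow-up with $f\ne\id$ contains a point $q\in Q$ with $|o,\eta_0(q)|<1$ and $|q,f(q)|>2\delta_0$.
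\end{lem}

\begin{proof}
Otherwise there are connected $Q_j$ with involutions $f_j\neq\id$ whose displacements tend to zero on open unit balls centered at $p_j$. By the Bishop--Gromov inequality on $C_0$, the $Q_j$ are uniformly non-collapsed. By (R4), so are the quotients $Q_j/f_j\in\RCD^{m-1}(0)$. The balls of radius $1/2$ around $p_j$ and around its image have isometric limits, so by (R1) the ratio of their volumes tends to $1$. But this ratio tends to $2$, since the fixed point sets are null.
\end{proof}

\section{Infinitesimal structure at boundary singular points}\label{sec:sing}

For $x\in X_0$, put $\theta(x,r)=\ca H^m(X\cap B(x,r))/r^m$.

\begin{lem}\label{lem:mono}
We have $\theta(x,r)\le\theta(x,s)+cr$ for $0<s\le r\le1$.
\end{lem}

\begin{proof}
Since $\theta\le c$, we may assume that $r$ is small. For $h\le r$, the set $\{0<t\le h\}\cap B(x,r)$ has $\lfloor r/h\rfloor$ disjoint translates in the $t$-direction inside $B(x,2r)$. These translations are locally $2$-bi-Lipschitz, so the set has measure at most $chr^{m-1}$.

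By \eqref{eq:t}, geodesics from $x$ to points of $X\cap B(x,r)$ stay in $\{t\le\Lambda r^2\}$. Hence (R3) gives $\theta(x,r)\le\theta(x,s)+cr$ for $r/2\le s\le r$. Now sum over dyadic scales.
\end{proof}

Thus $\lim_{r\to0}\theta(x,r)$ exists. We call $x$ \emph{thin} if this limit is zero, and \emph{thick} otherwise. By the lemma, $x$ is thin if and only if $\theta(x,r)\le cr$ for all $r\le1$. So the set of thin points is closed.

In any blow-up, $\theta(x_j,r_j)\to\ca H^m(W\cap B(o,1))$, because the frontier of $W$ is null. Consequently \emph{every blow-up centered in the set of thin points is thin}. On the other hand, the tangent blow-ups at a thick point are thick and satisfy the hypothesis of Lemma \ref{lem:cone}. Such a point is single by Lemma \ref{lem:double}.

We call a thin point \emph{two-sided} if $f\ne\id$ in some tangent blow-up at it.

\begin{lem}\label{lem:two}
Every blow-up centered in the set of two-sided points has $f\neq\id$. This set is closed and contains all double points.
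\end{lem}

\begin{proof}
Define
\[
\delta(x,r)=\frac1r\sup\bigl(\min\{|q,q'|,r\}-|\eta_0(q),\eta_0(q')|\bigr),
\]
where $q,q'$ range over $\eta_0^{-1}(B(x,r))$. Consider a blow-up along thin points $x_j$ and scales $r_j$. If $f=\id$, then $\delta(x_j,r_j)\to0$ by Proposition \ref{prop:model}. If $f\neq\id$, then $\liminf\delta(x_j,r_j)\ge2\delta_0$ by Lemma \ref{lem:gap}. Changing the scales by bounded factors does not change the involution.

Arguing by contradiction, we obtain $r_0>0$ such that
\[
\delta(x,r)>\delta_0\iff\delta(x,r')>\delta_0
\]
whenever $x$ is thin and $r/2\le r'\le r\le r_0$. So this condition is independent of $r\in(0,r_0]$, and it holds exactly at the two-sided points. This proves the first assertion.

If two-sided points $x_j$ converge to $x$, then $x$ is thin. Choose $r_j\to0$ with $|x_j,x|/r_j\to0$. A blow-up along $(x_j,r_j)$ is then also tangent at $x$, so $x$ is two-sided. Double points are two-sided by Lemma \ref{lem:double}.
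\end{proof}

\begin{lem}\label{lem:lift}
In a blow-up centered in the set of thin single points, $Q$ is connected and $o$ has only one lift.
\end{lem}

\begin{proof}
In a thin blow-up, the distance from $q\in Q$ to $\eta_0^{-1}(o)$ equals $|\eta_0(q),o|$. Arguing by contradiction, we obtain $r_1>0$ with the following property. If $x$ is thin, $q\in C_0$ and $s=|x,\eta_0(q)|\le r_1$, then some $q'\in C_0$ satisfies $|q,q'|\le2s$ and $|x,\eta_0(q')|\le s/2$. Iterating, we get a Cauchy sequence whose limit is a lift of $x$ within distance $4s$ of $q$. If $x$ has only one lift $p$, this means that $|p,q|\le4|x,\eta_0(q)|$. This inequality passes to the blow-up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
We have $(T,T_0)=(W,\eta_0(Q))$ for a tangent blow-up at $x$.

(1) If $x$ is thick, then $W$ is a cone in $\RCD^m(0)$ by Lemma \ref{lem:cone} and (R4). The same lemma shows that $\eta_0(Q)$, with its length metric, is the tangent cone $Q$ of $C_0$. If $x$ is double, then $T=T_0$ is a tangent cone of $C_0$ by Lemma \ref{lem:double}. If $x$ is thin and single, then $T=T_0=Q/f$, where by Lemma \ref{lem:lift} the space $Q$ is a tangent cone of $C_0$ and $f$ fixes its vertex. In this last case we use (R4) again.

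(2) Points of $\ca S^1$ are two-sided by Lemma \ref{lem:two}, and cusps are two-sided by Proposition \ref{prop:model}. Conversely, a two-sided single point outside $\ca S^1$ is a cusp. Thus
\begin{equation}\label{eq:E}
\ca E=\{x\in X_0\mid x\text{ is two-sided and single}\},
\end{equation}
and (2) follows from Lemmas \ref{lem:two} and \ref{lem:lift}.

(3) Suppose that points $y_j\in\ca E$ converge to $y$ in a blow-up. Taking the $y_j$ as base points, we see from Lemma \ref{lem:lift} that $y$ has only one lift. This proves the second assertion. Now let $y_j\to x$ in $X_0$. Then $x$ is two-sided. For scales with $|y_j,x|/r_j\to0$, the vertex of the tangent blow-up at $x$ has only one lift. So $x$ is single, and $x\in\ca E$ by \eqref{eq:E}.
\end{proof}

\begin{ex}\label{ex:horn}
We show that \eqref{eq:ass} and a lower bound on the inradii do not suffice for Theorem \ref{thm:sing}. The construction is a variant of the metric horn in \cite[Example 8.77]{CC}. For $s\in[0,\pi]$ put
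\[
r=\sin s,\qquad a=r^2+\e^2,\qquad b=\sqrt\e\,r\,a^{-1/4}.
\]
Then $ds^2+a^2g_{S^2}+b^2g_{S^{16}}$ is a smooth metric on $P_\e=S^2\times S^{17}$. Differentiating in $r$, we find $0<b_r\le b/r\le1$, $b_{rr}/b\le-1/(4a)$ and $(1-b_r^2)/b^2\ge1/(2a)$. Hence the Ricci curvatures in the directions of $\pa_s$, $S^2$ and $S^{16}$ are at least
\[
0,\qquad a^{-2}-38a^{-1}\ge-361,\qquad \tfrac72a^{-1},
\]
respectively. Let $\sigma$ be the antipodal map of $S^2$, and let $w(s)\ge0$ be a nonzero smooth function supported in $[1,2]$. The manifolds
\[
M_\e=\{(q,y)\in P_\e\times\R\mid |y|\le w(s)+\e\}/(\sigma,-\id)
\]
satisfy \eqref{eq:ass} uniformly, since the logarithmic derivatives of $a$ and $b$ are bounded on $[1,2]$. Their inradii stay away from zero, and the limit $N$ has dimension $4$.

Near $s=0$, the space $C_0$ is the horn $ds^2+\sin^4s\,g_{S^2}$, and $N=N_0=C_0/\sigma$. The tip lies in $\ca S^1$. The tangent cones of $C_0$ and $N$ there are half-lines, which have no nontrivial isometry. So both (1) and (2) fail.
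\end{ex}

\section{Infinitesimal Alexandrov structure}\label{sec:alex}

In this section we assume (V) and $K_{M_i}\ge\kappa$. We need the non-collapsed case of Yau's problem on the integral of scalar curvature.

\begin{thm}[{\cite[Theorem 1.1]{Sc1}, see also \cite[Theorem A]{Sc2}}]\label{thm:scal}
If a complete $n$-manifold has $\Ric\ge-(n-1)$ and $\vol B(x,1)\ge v>0$, then the integral of its scalar curvature over $B(x,1)$ is at most a constant depending only on $n$ and $v$.
\end{thm}

Let $\hat M_i$ be $\tilde M_i$ with the smooth metric $g^{\delta_i}$, where $\delta_i\to0$ sufficiently fast. Let $k_i\ge0$ be the negative part of the least sectional curvature at each point of $\hat M_i$.

\begin{lem}\label{lem:L1}
For $x\in\pa M_i$ and $\delta_i\le r\le1$, we have $\int_{B(x,r)}k_i\le cr^{n-1}$.
\end{lem}

\begin{proof}
By rescaling and the Bishop--Gromov inequality, Theorem \ref{thm:scal} bounds the integral of the scalar curvature of $g^\delta$ over $B(x,5r)$ by $cr^{n-2}$. By Lemma \ref{lem:smooth}, this scalar curvature is $\ge-c$ everywhere, and equals $2\rho_\delta\tr L+O(1)$ in the strip. Letting $\delta\to0$ with $i$ fixed, we get
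\[
\int_{\pa M_i\cap B(x,4r)}\tr L\le cr^{n-2}.
\]
Since $\Pi=L-\lambda g$ with $L\ge0$, the Gauss equation gives $K_{\pa M_i}\ge\kappa-\lambda\tr L$. Hence, by Lemma \ref{lem:smooth} again, $k_i(q,t)\le c(1+\tr L(q))$ for $t\ge-\delta_i$, and $k_i\le c$ elsewhere. Integrating in $t$ proves the lemma.
\end{proof}

We turn this into a distance inequality by averaging over geodesics, as is usual under integral curvature bounds (cf.\ \cite{CC0,PSW}). It is convenient to use the quadratic form of the comparison found in \cite{St}. Put
\[
\langle a,b\rangle_p=\tfrac12\bigl(|p,a|^2+|p,b|^2-|a,b|^2\bigr),\qquad\alpha=\frac1{6n+2}.
\]

\begin{prop}\label{prop:top}
Let $x\in X_0$ and $r\le1/8$. For all $p,a_1,a_2,a_3\in B(x,r)\subset Y$ and $\mu_1,\mu_2,\mu_3\in[0,1]$,
\begin{equation}\label{eq:quad}
\sum_{j,l}\mu_j\mu_l\langle a_j,a_l\rangle_p\ge-cr^{2+2\alpha}.
\end{equation}
In particular, if $p$ is a midpoint of $a_1$ and $a_2$, then
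\begin{equation}\label{eq:mid}
|p,a_3|^2\ge\tfrac12|a_1,a_3|^2+\tfrac12|a_2,a_3|^2-\tfrac14|a_1,a_2|^2-cr^{2+\alpha}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to prove \eqref{eq:quad} in $\hat M_i$ for large $i$. Rescale by $1/r$, write $B_R$ for the balls around the base point, and write $k$ for the rescaled $k_i$. Then $\int_{B_8}k\le cr$ by Lemma \ref{lem:L1}. For almost every pair $(a,b)$, let $\gamma_{a,b}:[0,1]\to\hat M_i$ be the unique geodesic joining them. Put
\[
E(p,a,b)=\int_0^1\!\!\int_0^1k\bigl(\gamma_{a,\gamma_{p,b}(s)}(\tau)\bigr)\,d\tau\,ds .
\]
The segment inequality \cite[Theorem 2.11]{CC0} says that, for $F\ge0$ and $R\le4$, the integral of $\int_0^1F(\gamma_{a,b}(s))\,ds$ over $B_R\times B_R$ is at most $c\int_{B_{2R}}F$. Applying it twice gives
\begin{equation}\label{eq:avg}
\int_{B_2\times B_2\times B_2}E\le c\int_{B_8}k\le cr .
\end{equation}

For $p,a,b\in B_2$, the function $u(s)=\frac12|a,\gamma_{p,b}(s)|^2$ is semiconcave. Apply the second variation formula to the field $\tau V$, where $V$ is parallel along the geodesic from $a$. This gives, almost everywhere,
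\[
u''(s)\le|p,b|^2+c\int_0^1k\bigl(\gamma_{a,\gamma_{p,b}(s)}(\tau)\bigr)\,d\tau .
\]
By the first variation formula, $u'(0+)\le-\langle\dot\gamma_{p,a}(0),\dot\gamma_{p,b}(0)\rangle$. Integrating twice, we obtain
\begin{equation}\label{eq:hinge}
\langle a,b\rangle_p\ge\langle\dot\gamma_{p,a}(0),\dot\gamma_{p,b}(0)\rangle-cE(p,a,b).
\end{equation}

Now let $\e=r^{2\alpha}$, so that $r\e^{-3n}=\e$. Balls of radius $\e$ have volume at least $\e^n/c$. By \eqref{eq:avg}, we can therefore move each of the four given points by at most $\e$ so that $E(p,a_j,a_l)\le c\e$ for $j\ne l$. For the moved points, \eqref{eq:hinge} bounds the sum in \eqref{eq:quad} from below by $|\sum_j\mu_j\dot\gamma_{p,a_j}(0)|^2-c\e$. Moving the points back costs at most $c\e$. This proves \eqref{eq:quad}.

The choice $(\mu_1,\mu_2,\mu_3)=(1,1,r^\alpha)$ gives $\langle a_1,a_3\rangle_p+\langle a_2,a_3\rangle_p\ge-cr^{2+\alpha}$, which is \eqref{eq:mid}.
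\end{proof}

\begin{prop}\label{prop:unique}
Every blow-up $Z$ is an Alexandrov space of nonnegative curvature. For each $x\in X_0$, the tangent blow-up $(Z,W,o)$ at $x$ is unique up to isometry.
\end{prop}

\begin{proof}
In $Z$, \eqref{eq:quad} holds without an error term. Letting $\mu_3\to0$, so does \eqref{eq:mid}. This is the first assertion.

For $a\in Y$, choose a midpoint $h(a)$ of $x$ and $a$. For $a,b\in B(x,r)$, two applications of \eqref{eq:mid}, together with \eqref{eq:t}, give
\[
4|h(a),h(b)|^2\ge|a,b|^2-cr^{2+\alpha},\qquad 2t(h(a))\le t(a)+cr^2 .
\]
When we iterate, the errors form geometric series. So for every $l$,
\begin{equation}\label{eq:iter}
4^l|h^l(a),h^l(b)|^2\ge|a,b|^2-cr^{2+\alpha},\qquad 2^lt(h^l(a))\le t(a)+cr^2 .
\end{equation}

Let $(Z,W)$ and $(Z',W')$ be tangent blow-ups at $x$ with scales $r_j$ and $r_j'$. By Section \ref{sec:sing}, both are pairs of cones. Passing to subsequences, we may assume that $r_j'\le r_j$ and that $2^{-l_j}r_j/r_j'$ converges in $[1,2]$ for suitable integers $l_j\ge0$. Then the scales $2^{-l_j}r_j$ also yield $(Z',W')$.

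By \eqref{eq:iter}, an ultralimit of the maps $h^{l_j}$ is a map $F$ from the unit ball of $Z$ to that of $Z'$ which preserves the vertex, does not decrease distances, and satisfies $t\circ F\le t$. There is a map $F'$ with the same properties in the opposite direction. A self-map of a compact metric space which does not decrease distances is a surjective isometry. Applying this to $F'F$ and $FF'$, we see that $F$ and $F'$ are isometries. Hence $t$ has the same integral over the two unit balls, and so $t\circ F=t$. Thus $F$ extends to an isometry of the cones which carries $W$ onto $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alex}]
For $n\le3$ condition (S) holds, and the theorem is in \cite{YZ1}. Let $n\ge4$. The open set $N\setminus N_0$ is locally an $n$-dimensional Alexandrov space, so we consider $x\in N_0$.

By Proposition \ref{prop:unique}, the tangent cone $(W,\eta_0(Q))$ of $(N,N_0)$ is unique. The cone $W$ is convex in $Z$, so it has nonnegative curvature. Its dimension is $n-1$ or $n$ by Theorem \ref{thm:sing}. This proves (1).

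If $x$ is thin, then $\Sigma_x(N_0)=\Sigma_x(N)$, which has dimension $n-2$. If $x$ is thick, Lemma \ref{lem:cone} identifies the length metric of $\Sigma_x(N_0)$ with the cross-section of the $(n-1)$-dimensional cone $Q$. This cone has nonnegative curvature, because $Q\times(0,\infty)$ is locally isometric to an open subset of $Z$. This proves (2).
\end{proof}

\begin{ex}\label{ex:weaker}
For $n\ge4$, the space $C_0$ in Theorem \ref{thm:alex} may have no lower curvature bound. For $z=(x_1,x_2)$ put
\[
\Phi=\bigl((x_1+x_2)^4+(x_1-x_2)^4\bigr)^{3/8}-\e|z|^{3/2},\qquad u=a|x_1|^{3/2}.
\]
The first term of $\Phi$ is convex. Its Hessian degenerates only on the two diagonals, each time in the direction of the other diagonal. So for a small fixed $\e$ and $z\ne0$ we have $\pa_2^2\Phi>0$, the eigenvalues $s_1\le s_2$ of $\nabla^2\Phi$ satisfy $s_2+2ns_1\ge0$, and $s_1\to-\infty$ as $z\to0$ along a diagonal. For a large fixed $a$, the function $\Phi+u$ is convex.

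Extend $\Phi$ and $u$ smoothly from neighborhoods of the origin to $T^2$ and $S^1$. Give
\[
\{u(x_1)\le x_n\le1+\max u\}\subset T^{n-1}\times\R
\]
the flat metric multiplied by $e^{2\psi}$, where $\psi=x_n-u-\Phi$. Let $M_i$ be obtained by mollifying $u$ and $\Phi$ with a common kernel on $T^2$. Then $\psi$ and $-u$ are uniformly Lipschitz and semiconcave. Hence $K_{M_i}$, $\Pi$ and the curvature of the upper boundary are bounded below.

The lower boundary has the metric $e^{-2\Phi}g_0$, where $g_0=u'^2dx_1^2+g_{T^{n-1}}$ is flat. The Christoffel symbols of $g_0$ are bounded, since $u'u''$ is. So the Ricci tensor is $(n-3)\nabla^2\Phi+(\Delta\Phi)g_0+O(1)$. This is bounded below, because the convex condition $s_2+2ns_1\ge0$ survives mollification. In the limit, the plane spanned by $\pa_3$ and the eigendirection of $s_1$ has curvature tending to $-\infty$.
\end{ex}

\begin{ex}\label{ex:scalar}
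Let $n\ge4$, and consider the flat manifolds
\[
M_\e=\{(x,y)\in S^1\times\R^{n-1}\mid|y|\le\sin^2x+\e\}
\]
(cf.\ \cite[Example 5.2]{YZ1}). One principal curvature of $\pa M_\e$ lies in $[-2,2]$, and the other $n-2$ are equal to some $k>0$. So $\Pi\ge-2$, and the scalar curvature of $\pa M_\e$ is at least $(n-2)((n-3)k^2-4k)\ge-4(n-2)$. Condition (V) holds, but the tangent cone of the limit at the origin is a line. The rank is thus $n-1$.
\end{ex}

\section{Hausdorff measures of boundary singular sets}\label{sec:measure}

Theorem \ref{thm:sing} allows us to place $\ca E$ in the quantitative strata of $Y$, where the following two results apply.

\begin{thm}[Li--Naber \cite{LN}]\label{thm:LN}
Let $Y$ be an $m$-dimensional Alexandrov space of curvature $\ge-1$. Let $S^j_\e$ be the set of $x$ such that no $B(x,r)$ with $r\le1$ is $\e r$-close to a ball in a product with $\R^{j+1}$. Then $S^j_\e$ is $j$-rectifiable, and its $\ca H^j$-measure in any unit ball is bounded in terms of $m$ and $\e$.
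\end{thm}

\begin{thm}[Cheeger--Jiang--Naber \cite{CJN}]\label{thm:CJN}
Let $Y$ be a limit of $n$-manifolds with $\Ric\ge-(n-1)$, and let $\ca H^n(B(y,1))\ge v>0$. Let $S^j_\e$ be the set of $x\in B(y,1)$ such that no $B(x,r)$ with $r<1$ is $\e r$-close to the ball around a vertex of a cone splitting off $\R^{j+1}$. Then $S^j_\e$ is $j$-rectifiable, and $\ca H^j(S^j_\e)$ is bounded in terms of $n$, $v$ and $\e$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
By \eqref{eq:NX} we may use the metric of $Y$. For a small $\e$ chosen below, rescale $Y$ so that its lower curvature bound becomes $-\e$. Then $X$ is covered by a controlled number of unit balls.

(2) Let $x\in\ca E\setminus S^{k+1}_\e$. Then $x$, and hence the vertex of $T_xY$, has a $(k+2,\delta)$-strainer, where $\delta\to0$ as $\e\to0$. In $T_xY=(Q\times\R)/(f,-\id)$, the cone over $\ca F_x$ is the image of the fixed point set, and so it is extremal \cite{PP}. For $\delta\le\delta(m)$, the distance map of the strainer is open on any extremal subset near the strained point \cite[Proposition 3.3]{Fu}. This map is Lipschitz with values in $\R^{k+2}$, so $\dim\ca F_x\ge k+1$. Thus, for $\e=\e(m)$,
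\[
\{x\in\ca E\mid\dim\ca F_x\le k\}\subset S^{k+1}_\e,
\]
and Theorem \ref{thm:LN} applies.

(1) Under (S), this is the case $k=m-3$ of (2). Indeed, $\ca F_x$ is a proper extremal subset of the $(m-2)$-dimensional space $\Sigma_x(N)$, since $f\neq\id$.

Under (V), the density of $Y$ at $x\in\ca E$ is at most $1/2$, by the form of its tangent cones. So by the Bishop--Gromov inequality, each $B(x,r)$ with $r\le1$ has at most $2/3$ of the Euclidean volume. In a non-collapsed limit of manifolds, the only tangent cone splitting off $\R^{n-1}$ is $\R^n$ \cite{CC}. Compactness and volume convergence then give $\ca E\subset S_\e^{n-2}$ for an $\e$ depending only on $n$ and the lower volume bound. Now apply Theorem \ref{thm:CJN}.

(3) Let $x\in\ca E\setminus S^{m-3}(Y)$. Some tangent cone $(Q\times\R)/(f,-\id)$ at $x$ contains $m-2$ orthogonal lines through the vertex. Any lifts of the two halves of such a line form a line in $Q\times\R$. By (R2) the lifts are unique, so they lie in $Q\times\{0\}$ and are fixed by $f$. Hence $Q=\R^{m-2}\times Q'$, where $Q'$ is a line or a half-line, and $f$ acts on $Q'$ only. Since $f\ne\id$, we have $Q'=\R$ and $Q/f=\R^{m-1}_+$. The assertion follows from (R1).
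\end{proof}

\section{The boundary of $N_0$ and directions of geodesics}\label{sec:prob}

In this section we assume (S), so that $Y$ is an Alexandrov space.

\begin{proof}[Proof of Theorem \ref{thm:prob}\,{\rm(1)}]
By the description of the tangent cones in Section \ref{sec:sing},
\[
\pa N_0=\eta_0(\pa C_0)\cup\{x\in\ca E\mid\pa T_xN\ne\emptyset\}.
\]
The first set is closed. Suppose that points $x_j$ of the second set converge to a point $x$ outside it. Then $x\in\ca E$, and $T_xN$ has no boundary.

Let $\ca K$ be the set of all $(W,o)$ arising from blow-ups centered in $\ca E$. It is closed in the pointed Gromov--Hausdorff topology, and consists of $(m-1)$-dimensional Alexandrov spaces of nonnegative curvature. By Perelman's stability theorem \cite{Ka}, the function
\[
\beta(W,o)=\min\{1,|o,\pa W|\}
\]
is continuous on $\ca K$. Extend it continuously to all pointed proper length spaces, and put $\beta_j(r)=\beta(N/r,x_j)$.

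For each $j$ we have $\beta_j(r)\to0$ as $r\to0$. On the other hand, $\beta_j(R_j)\to1$ for $R_j=|x,x_j|^{1/2}$. Let $r_j$ be the largest $r<R_j$ with $\beta_j(r)=1/2$, and let $(W,o)\in\ca K$ be a limit of $(N/r_j,x_j)$. Then $|o,\pa W|=1/2$. We have $R_j/r_j\to\infty$, for otherwise $W=T_xN$. Hence $\beta_j(2r_j)>1/2$ for large $j$. But $\beta_j(2r_j)\to\beta(W/2,o)=1/4$, which is a contradiction.
\end{proof}

As in \cite{YZ1}, the initial direction of a curve $\gamma$ from $x$ is the limit in $\Sigma_x(Y)$, as $s\to0$, of the directions of geodesics from $x$ to $\gamma(s)$.

\begin{lem}\label{lem:dir}
A $1$-Lipschitz curve $\gamma$ in $Y$ with $\gamma(0)=x$ and $|x,\gamma(s)|\ge s-cs^2$ has a unique initial direction.
\end{lem}

\begin{proof}
Fix $z\ne x$ and put $u(s)=|z,\gamma(s)|-|z,x|$. The constants below may depend on $z$. Let $s$ be small and $2s\le s'\le4s$. At $\gamma(s)$, the geodesics to $x$ and to $\gamma(s')$ make an angle $\ge\pi-c\sqrt s$, by comparison. Hence their angles $\omega,\omega'$ with a geodesic to $z$ satisfy $\omega+\omega'\le\pi+c\sqrt s$. Comparison also gives
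\[
0\le u(s)-s\cos\omega+cs^2,\qquad u(s')\le u(s)-(s'-s)\cos\omega'+cs^2 .
\]
These inequalities imply $u(s')/s'\le u(s)/s+c\sqrt s$. By iteration, $u(s')/s'\le u(s)/s+c\sqrt{s'}$ for all small $s'\ge2s$. So $u(s)/s$ converges as $s\to0$.

Take $z$ in the interior of a geodesic from $x$ with direction $\zeta$. By the first variation formula, the limit equals $-\cos\angle(\xi,\zeta)$ for every limit direction $\xi$ of $\gamma$. Since such $\zeta$ are dense, $\xi$ is unique.
\end{proof}

\begin{lem}\label{lem:quad}
If $x$ is thin, $q\in C_0$ and $\ell=|x,\eta_0(q)|$ is small, then $x$ has a lift $p$ with $|p,q|\le\ell+c\ell^2$.
\end{lem}

\begin{proof}
We may assume $\ell>0$. Put $h=20\Lambda\ell^2$, $z=\eta(q,h)$ and $\ell'=|x,z|$, so that $\ell'\le\ell+h\le2\ell$. Let $\omega=\arcsin(2\Lambda\ell)$. Since $T_xY=(Q\times\R)/(f,-\id)$, we can turn the direction of a geodesic $xz$ by at most $\omega$ to get a unit vector $\xi$ with $t(\xi)\ge2\Lambda\ell$.

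Let $\sigma$ be a quasigeodesic from $x$ in the direction $\xi$. Semiconcavity estimates and the hinge comparison remain valid along quasigeodesics \cite[Section 5]{Pt1}. So as long as $\sigma$ is in the open cylinder, \eqref{eq:t} gives $t(\sigma(s))\ge2\Lambda\ell s-\Lambda s^2/2$. Hence $\sigma$ stays there for $0<s\le\ell'$, and it lifts to a path in $C$ starting at a lift $p$ of $x$.

The hinge comparison gives $|\sigma(\ell'),z|\le2\omega\ell'<h$. By \eqref{eq:eta}, the same bound holds in $C$. Thus $(p,0)$ and $(q,0)$ are joined in $C$ by a path of length at most $\ell+3h$. Its projection to $C_0$ has length at most $\ell+c\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prob}\,{\rm(2)}]
A shortest path of $N$ satisfies the hypothesis of Lemma \ref{lem:dir} by \eqref{eq:NX}. A shortest path of $N_0$ starting at a thin point satisfies it by Lemma \ref{lem:quad}, since $\eta_0$ does not increase lengths.

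Finally, let the initial point be thick. The thick points form an open set of single points. By Lemma \ref{lem:cone} and the last step of its proof, $\eta_0$ is a length-preserving homeomorphism over this set. So the path begins with the image of a geodesic of $C_0$, and such a curve has a unique initial direction by \cite[Sublemma 5.7]{YZ1}.
\end{proof}

\end{document}
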